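# The minimax rate of respondent-driven sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Respondent-driven sampling estimates a prevalence from a tree of peer referrals on an unknown network. Let $m$ be the referral rate and let $\alpha$ bound the nontrivial eigenvalues of the network. When $m\alpha^2>1$, the standard estimator is known to lose the $1/n$ rate. We determine the best rate achievable by any estimator. For every referral tree, the minimax mean squared error equals the value of an explicit convex program, up to universal constants. For $m$-ary and Galton–Watson trees above the threshold, it has exact order $n^{-\kappa}$, where
$$\kappa=\frac{2}{\log m}\operatorname{arccosh}\frac{\alpha(m+1)}{m\alpha^2+1}<1 .$$
This is polynomially faster than the standard estimator and is attained by explicit weights. If only boundedly many eigenvalues are large, we recover the rate $1/n$ without knowing the eigenvalues or the communities. This also extends a theorem of Roch and Rohe to general trees, as they expected.

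## 1. Problem and results

### The model

We use the standard Markov model of respondent-driven sampling [GS, R].

A *network* is a connected, weighted, undirected graph on $[M]=\{1,\dots,M\}$, with loops allowed, together with a trait $y:[M]\to[0,1]$. Its random walk has transition matrix $P$ and reversible law $\pi$. The target is $\theta=\pi(y)$. On a regular graph this is the population prevalence.

The *referral tree* $\mathcal T$ has root $o$ and $n\ge2$ vertices. Write $|u|$ for the depth of $u$, $u^{(i)}$ for its $i$-th ancestor, and $d$ for the tree distance. The seed $X_o$ has law $\pi$. Each other $X_u$ is an independent $P$-step from $X_{u^{(1)}}$.

An estimator is any function of the labels $X_u$, the traits $Y_u=y(X_u)$ and the degrees of the sampled people. It may depend on $\mathcal T$ and $M$.

For $0<\alpha<1$, let $\mathcal N(\alpha)$ be the class of networks whose eigenvalues, other than $1$, lie in $[-\alpha,\alpha]$. The minimax risk is
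$$R(\mathcal T,\alpha)=\inf_{\hat\theta}\ \sup_{\mathcal N(\alpha)}\mathbb E(\hat\theta-\theta)^2 .$$

### Best previous results

* Rohe [R] found the critical threshold, for Galton–Watson trees with mean $m$ and a finite fourth moment. If the second eigenvalue is $\alpha$, the trait is correlated with its eigenvector, and $m\alpha^2>1$, the sample mean has variance $n^{-\kappa_0}$ up to logarithms. Here $\kappa_0=2\log_m(1/\alpha)$.
* Roch and Rohe [RR] studied generalized least squares (GLS), the minimum-variance linear estimator with weights summing to one. It needs the true covariance matrix. They proved that its variance is $O(1/n)$ for a *fixed* network and the complete binary tree, and wrote that they "expect the result to hold for more general tree topologies". Yan, Hanlon, Roch and Rohe [YHRR] proved its asymptotic normality for two-block models on $m$-ary trees.
* Zhang, Rohe and Roch [ZRR] point out that [RR] gives no finite-size guarantee for GLS, and no guarantee for its data-driven version. They obtain error $O(\sqrt{\log n/n})$ for dense block models with *observed* block labels, from any seed.

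These results leave open whether any estimator overcomes the threshold when the network is large and unstructured, and if not, what the best rate is. I know of no earlier lower bound above the threshold that applies to all estimators. The impossibility result of [GBH] concerns a different sampling model.

### New results

Let $\Sigma_\lambda=(\lambda^{d(u,v)})_{u,v\in\mathcal T}$, with $\Sigma_0=I$, and define
$$V(\mathcal T,\alpha)=\min_{w:\ \sum_u w_u=1}\ \max_{|\lambda|\le\alpha}\ w^{\top}\Sigma_\lambda w .\tag{1}$$
Taking $\lambda=0$ shows that the minimum is attained and that $V\ge1/n$. Taking $w$ to be a point mass gives $V\le1$.

**Theorem 1 (every tree).** For every $\mathcal T$ and every $\alpha\in(0,1)$,
$$\frac{V(\mathcal T,\alpha)}{500}\le R(\mathcal T,\alpha)\le\frac{V(\mathcal T,\alpha)}4 .$$
The lower bound already holds for binary traits on simple regular graphs with $M$ vertices, for each $M\ge n^{C(\alpha)}$.

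Moreover, the largest variance of GLS over $\mathcal N(\alpha)$ is exactly $V(\mathcal T,\alpha)/4$. It is attained on a weighted network with at most $2(\operatorname{diam}\mathcal T+1)$ vertices.

For $m>1$ define
$$\kappa=\kappa(m,\alpha)=\begin{cases}1,& m\alpha^2\le1,\\[4pt] \dfrac{2}{\log m}\operatorname{arccosh}\dfrac{\alpha(m+1)}{m\alpha^2+1},& m\alpha^2>1.\end{cases}$$

**Theorem 2 (the exact rate).**

(a) If every vertex of $\mathcal T$ has at most $m$ children, where $m\ge2$, then $V(\mathcal T,\alpha)\le C(m,\alpha)\,n^{-\kappa}$.

(b) Let $\mathcal T_N$ consist of generations $0,\dots,N$ of a Galton–Watson tree with mean $m>1$ and finite variance, and let $n=|\mathcal T_N|$. Almost surely on survival,
$$R(\mathcal T_N,\alpha)\asymp V(\mathcal T_N,\alpha)\asymp n^{-\kappa}.$$
The constants may depend on $\alpha$ and on the realized infinite tree, but not on $N$.

Part (b) includes complete $m$-ary trees, so (a) is sharp. No logarithm appears, even at $m\alpha^2=1$.

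Above the threshold, $\kappa_0<\kappa<1$. As $\alpha\uparrow1$, $\kappa$ has order $\sqrt{1-\alpha}$, whereas $\kappa_0$ has order $1-\alpha$. For $m=2$:

| $\alpha$ | 0.8 | 0.9 | 0.99 |
|---|---|---|---|
| sample mean, $\kappa_0$ | 0.644 | 0.304 | 0.029 |
| minimax, $\kappa$ | 0.932 | 0.711 | 0.235 |

Thus no estimator overcomes the threshold uniformly. Even GLS with the true covariance fails to do so, on networks with $O(\log n)$ states. The next theorem shows that this obstruction requires many large eigenvalues. Put $\Psi(\mathcal T,\beta)=n^{-2}\sum_{u,v}\beta^{d(u,v)}$.

**Theorem 3 (few bottlenecks).** Let $k\ge1$ and $\alpha,\beta\in(0,1)$. Suppose that, apart from $1$, the matrix $P$ has at most $k$ distinct eigenvalues outside $[-\beta,\beta]$, and that these are at most $\alpha$. For every tree there is an estimator, using only $\mathcal T$, $k$, $\alpha$ and $(Y_u)$, such that
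$$\mathbb E(\hat\theta-\theta)^2\le C(k,\alpha,\beta)\,\Psi(\mathcal T,\beta).$$
GLS satisfies the same bound. If $m\beta^2<1$, then $\Psi(\mathcal T,\beta)=O(1/n)$ for both classes of trees in Theorem 2.

In particular, for every fixed network, GLS has variance $O(1/n)$ on all bounded-degree trees. The same holds almost surely on surviving Galton–Watson trees with finite variance.

### Method and credit

Our method resembles that of Doumic, Hoffmann, Krell and Robert [DHKR] for inference on cell genealogies. They relate sums over a tree to one tagged line of descent, control covariances through the most recent common ancestor, and build their estimator from the invariance equation $\pi P=\pi$. On the full binary tree they assume an ergodicity rate below $1/2$.

We use invariance in the form $\pi q(P)=\pi$, valid for every polynomial with $q(1)=1$. We apply the filter $q$ along a tagged line and average over the tag. Choosing $q$ well handles every ergodicity rate below $1$.

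Chebyshev acceleration is classical [GV]; see [S] for ergodic averages. Here the filter must also be small on the circle $|z|=m^{-1/2}$, which carries the sampling noise. This extra constraint produces the exponent $\kappa$. The link between best linear estimation and extremal polynomials goes back to [GSz]. The lower bound uses a hardest Gaussian subproblem, in the spirit of [D], and Le Cam's method with two priors.

## 2. Linear estimators

Let $\bar y=y-\theta$. Suppose $u$ and $v$ lie $i$ and $j$ steps below their most recent common ancestor. Conditioning on that ancestor and using reversibility gives the covariance formula of [R]:
$$\operatorname{Cov}(Y_u,Y_v)=\langle P^i\bar y,P^j\bar y\rangle_\pi=\int\lambda^{d(u,v)}\,\mu(d\lambda).\tag{2}$$
Here $\mu$ is the spectral measure of $\bar y$, of total mass $\operatorname{Var}_\pi y\le1/4$. If $\sum_u w_u=1$, it follows that on $\mathcal N(\alpha)$
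$$\mathbb E\Big(\sum_u w_uY_u-\theta\Big)^2\le\frac14\max_{|\lambda|\le\alpha}w^\top\Sigma_\lambda w.\tag{3}$$
This proves the upper bound in Theorem 1. It also shows that GLS has variance at most $V/4$.

The matrix $\Sigma_\lambda$ is the covariance of the Gaussian autoregression
$$\xi_o=\varepsilon_o,\qquad \xi_u=\lambda\xi_{u^{(1)}}+\sqrt{1-\lambda^2}\,\varepsilon_u,\tag{4}$$
where the $\varepsilon_u$ are independent standard normals. Expanding in the $\varepsilon_v$ gives
$$w^\top\Sigma_\lambda w=H_o^2+(1-\lambda^2)\sum_{v\ne o}H_v^2,\qquad H_v=\sum_{u\succeq v}w_u\lambda^{|u|-|v|},\tag{5}$$
where $u\succeq v$ means that $u$ is $v$ or a descendant of $v$.

**Lineage filters.** For a nonempty set $U\subset\mathcal T$, let
$$Z_i(v)=\#\{u\in U:\ |u|\ge i,\ u^{(i)}=v\}.$$
Fix $N$ and take $U=\{u:|u|\ge N\}$. For $0\le i\le N$, define the average over tagged lines
$$S_i(f)=\frac1{|U|}\sum_{u\in U}f(X_{u^{(i)}})=\frac1{|U|}\sum_vZ_i(v)f(X_v).$$
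A polynomial $q(z)=\sum_{k=0}^Nb_kz^k$ with $q(1)=1$ defines the estimator
$$\hat\theta_q=\sum_{k=0}^Nb_k\,S_{N-k}(y).\tag{6}$$
Its weights sum to one. For every integer $j\le N$ put
$$q_j(\lambda)=\sum_{k=\max(j,0)}^{N}b_k\lambda^{k-j}.$$
Thus $q_j(\lambda)=\lambda^{-j}q(\lambda)$ when $j\le0$. For the weights of (6), the quantities in (5) are
$$H_v=\frac1{|U|}\sum_{i\ge0}Z_i(v)\,q_{N-i}(\lambda).\tag{7}$$

## 3. Proof of Theorem 2

We prove the statements about $V$. The statement about $R$ then follows from Theorem 1.

Put
$$r=m^{-1/2},\qquad J(z)=\frac12\Big(\frac zr+\frac rz\Big),\qquad A=J(\max(\alpha,r)),\qquad x=\frac{J(1)}A .$$
Since $J$ increases on $[r,\infty)$, we have $A\ge1$ and $x>1$. Define $\rho\in(0,1)$ by $x=(\rho+\rho^{-1})/2$.

If $\alpha\le r$, then $\rho=r$. Otherwise $x=\alpha(m+1)/(m\alpha^2+1)$. In both cases $\rho^2=m^{-\kappa}$.

For $\alpha>r$ we have $(\alpha+\alpha^{-1})/2<x<(r+r^{-1})/2$, where the first inequality is equivalent to $(1-\alpha^2)(m\alpha^2-1)>0$. Hence $r<\rho<\alpha$, which is the claim $\kappa_0<\kappa<1$.

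Let $T_k$ be the Chebyshev polynomials. They satisfy $|T_k|\le1$ on $[-1,1]$ and $T_k(x)=(\rho^k+\rho^{-k})/2$.

### 3.1 The filter

**Lemma 4.** For every $N\ge0$ there is a real polynomial $q$ of degree at most $N$, with $q(1)=1$, such that
$$\mathcal E(q,\lambda):=\sum_{j=0}^Nm^{-j}q_j(\lambda)^2\le C(m,\alpha)\,\rho^{2N}\qquad\text{for all }|\lambda|\le\alpha .$$

*Proof.* For $N\ge1$ define
$$L(z)=\Big(\frac zr-\frac rz\Big)\,T_{N-1}\Big(\frac{J(z)}A\Big)=\sum_{k=-N}^N\ell_kz^k,\qquad p(z)=\sum_{k=0}^N\ell_kz^k .$$
We will take $q=p/p(1)$.

Write $z=r\zeta$ with $|\zeta|=1$. Then $J(z)\in[-1,1]$, so for every real $s$,
$$|L(z)|\le2|\operatorname{Im}\zeta|\le2|\zeta-s|.\tag{8}$$
In particular $|L|\le2$ on this circle, so $|\ell_k|\le2r^{-k}$. Therefore
$$p(1)\ge L(1)-\frac{2r}{1-r}\ge\frac{r^{-1}-r}{2}\,\rho^{1-N}-\frac{2r}{1-r}.$$
Thus $p(1)\ge c\rho^{-N}$ for $N\ge N_0(m,\alpha)$. For the finitely many smaller $N$, take $q=z^N$.

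It remains to bound $\mathcal E(p,\lambda)$ by a constant. Put $s=\lambda/r$.

*Case $|s|<1$.* Let $Q(z)=L(z)/(1-\lambda/z)$ on $|z|=r$. By (8), $|Q|\le2$. Expanding the geometric series shows that the coefficient of $z^j$ in $Q$ is $p_j(\lambda)$, for $1\le j\le N$.

*Case $|s|\ge1$.* Now $r\le|\lambda|\le\alpha$, so $|J(\lambda)|\le A$ and
$$|L(\lambda)|\le|s-s^{-1}|\le2(|s|-1)\le2|\zeta-s|.$$
Let $Q(z)=z\,(L(z)-L(\lambda))/(z-\lambda)$, a Laurent polynomial. By (8), $|Q|\le4$ on $|z|=r$. A term $\ell_kz^k$ of $L$ with $k\ge1$ contributes $\ell_k\sum_{j=1}^k\lambda^{k-j}z^j$ to $Q$. Terms with $k\le0$ contribute no positive powers. So again the coefficient of $z^j$ is $p_j(\lambda)$, for $1\le j\le N$.

In both cases Parseval's identity gives $\sum_{j=1}^Nr^{2j}p_j(\lambda)^2\le16$. Finally, $|p_0(\lambda)|=|\ell_0+\lambda p_1(\lambda)|\le2+4/r$. ∎

### 3.2 Trees with at most $m$ children per vertex

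Take $N=\lfloor\log_m(n/2)\rfloor$. At most $m^N$ vertices have depth below $N$, so $|U|\ge n/2\ge m^N$. Use (6) with the polynomial of Lemma 4.

Since $Z_i(v)\le m^i$ and $\sum_vZ_i(v)\le|U|$, in $\ell^2(\mathcal T)$ we have
$$\langle Z_i,Z_l\rangle\le|U|\,m^{\min(i,l)}=|U|\,m^{i/2}m^{l/2}r^{|i-l|}.$$
The matrix $(r^{|i-l|})$ has norm at most $(1+r)/(1-r)$. So the terms $i\le N$ in (7) sum to a vector of squared norm at most
$$\frac{1+r}{1-r}\cdot\frac1{|U|}\sum_{i=0}^Nm^iq_{N-i}(\lambda)^2\le\frac{1+r}{1-r}\,\mathcal E(q,\lambda).$$
Since $\|Z_i\|\le|U|$, the terms $i>N$ sum to a vector of norm at most
$$\sum_{i>N}\alpha^{i-N}|q(\lambda)|\le\frac{\mathcal E(q,\lambda)^{1/2}}{1-\alpha}.$$
By (5), $w^\top\Sigma_\lambda w\le\|H\|^2\le C\rho^{2N}\le C'n^{-\kappa}$. This proves (a).

### 3.3 Galton–Watson trees: upper bound

Let $n_j$ be the size of generation $j$. Since the offspring variance is finite, $n_j/m^j$ is an $L^2$-bounded martingale, and its limit is almost surely positive on survival. Thus $n\asymp n_N\asymp m^N$.

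For each vertex $v$ of the infinite tree, put
$$B_v=\sup_{i\ge0}\big(m^{-i}\,\#\{u:u^{(i)}=v\}\big)^2\ \ge1 .$$
Given the tree up to generation $j$, the $B_v$ with $|v|=j$ are independent copies of $B=B_o$. Doob's inequality gives $\mathbb EB<\infty$. We claim that
$$B_*:=\sup_j\ m^{-j}\sum_{|v|=j}B_v<\infty\quad\text{almost surely}.\tag{9}$$

Indeed, $\sum_jm^j\,\mathbb P(B>m^j)<\infty$. So for all large $j$, no $B_v$ in generation $j$ exceeds $m^j$. The truncated sum $m^{-j}\sum_{|v|=j}B_v\mathbf 1\{B_v\le m^j\}$ has conditional mean at most $m^{-j}n_j\,\mathbb EB$, which is almost surely bounded. Its mean squared deviation from that conditional mean is at most $m^{-j}\,\mathbb E[B^2\mathbf 1\{B\le m^j\}]$. These bounds sum to at most $C\,\mathbb EB$, so the deviations tend to zero almost surely. This proves (9).

On $\mathcal T_N$, the set $U$ is generation $N$. For $|v|=j$, formula (7) becomes $H_v=Z_{N-j}(v)\,q_j(\lambda)/n_N$. Since $Z_{N-j}(v)^2\le m^{2(N-j)}B_v$,
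$$w^\top\Sigma_\lambda w\le\|H\|^2\le B_*\,(m^N/n_N)^2\,\mathcal E(q,\lambda)=O(\rho^{2N}).$$

### 3.4 Galton–Watson trees: lower bound

If $\alpha\le r$, use $V\ge1/n$. So suppose $\alpha>r$.

Let $w$ attain $V=V(\mathcal T_N,\alpha)$. Put $b_k=\sum_{|u|=k}w_u$ and $q(z)=\sum_{k=0}^N b_kz^k$, so that $q(1)=1$. By (9), $n_k\le B_*m^k$. Cauchy–Schwarz and the choice $\lambda=0$ in (1) give
$$\sum_kb_k^2r^{2k}\le B_*\|w\|^2\le B_*V.\tag{10}$$
In (5) we have $H_o=q(\lambda)$, so
$$q(\lambda)^2\le V\qquad\text{for }|\lambda|\le\alpha.\tag{11}$$

Let $F(t)=2\sum_kb_kr^kT_k(t)$. Then $F(J(z))=q(z)+q(r^2/z)$. By (10) and $A\ge1$,
$$\int_{-1}^1\frac{F(t)^2\,dt}{\pi\sqrt{A^2-t^2}}\le\int_{-1}^1\frac{F(t)^2\,dt}{\pi\sqrt{1-t^2}}\le4B_*V .$$
If $1\le|t|\le A$, then $t=J(\lambda)$ with $r\le|\lambda|\le\alpha$. Applying (11) at $\lambda$ and at $r^2/\lambda$ gives $F(t)^2\le4V$.

Hence $F$ has squared norm at most $8B_*V$ under the arcsine law on $[-A,A]$. The functions $1$ and $\sqrt2\,T_k(t/A)$, $k\ge1$, are orthonormal for this law. Expanding $F$ in them and applying Cauchy–Schwarz,
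$$F(J(1))^2\le16B_*V\sum_{k=0}^NT_k(x)^2\le\frac{16B_*V}{1-\rho^2}\,\rho^{-2N}.$$
On the other hand, $F(J(1))=1+q(r^2)\ge1-\sqrt V$ by (11). Therefore $V\ge c(m,\alpha)\,\rho^{2N}/B_*$. This proves (b). ∎

## 4. The lower bounds in Theorem 1

Write $V=V(\mathcal T,\alpha)$. For a probability measure $\nu$ on $[-\alpha,\alpha]$, put $\Sigma_\nu=\int\Sigma_\lambda\,\nu(d\lambda)$. These matrices form a compact convex set, and $w^\top\Sigma w$ is convex in $w$ and linear in $\Sigma$. By Sion's minimax theorem there is a $\nu$ with
$$\min_{\mathbf 1^\top w=1}w^\top\Sigma_\nu w=V,\qquad\text{and hence}\qquad\Sigma_\nu\succeq V\,\mathbf 1\mathbf 1^\top.\tag{12}$$

### 4.1 The worst case for GLS

The matrix $\Sigma_\nu$ depends only on the first $\operatorname{diam}\mathcal T$ moments of $\nu$. By Carathéodory's theorem we may take $\nu=\sum_{j=1}^k\nu_j\delta_{\lambda_j}$, with all $\nu_j>0$ and $k\le\operatorname{diam}\mathcal T+1$.

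Define a chain on $[k]\times\{\pm1\}$. From $(j,s)$, with probability $|\lambda_j|$, move to $(j,s\operatorname{sgn}\lambda_j)$. Otherwise choose a uniform sign, and choose an index $l$ with probability proportional to $\nu_l(1-|\lambda_l|)$. The chain is irreducible, and it is reversible for $\pi(j,s)=\nu_j/2$.

On functions odd in $s$, it acts as $\operatorname{diag}(\lambda_j)$. On even functions, it acts as $\operatorname{diag}(|\lambda_j|)$ plus a positive semidefinite operator of rank one. So at most one eigenvalue lies outside $[-\alpha,\alpha]$, and that eigenvalue is $1$.

The trait $y(j,s)=(1+s)/2$ has covariance matrix $\Sigma_\nu/4$. By (12), GLS has variance exactly $V/4$.

For general estimators this small network is not enough, because its labels carry information. We first build a Gaussian model in which nonlinear estimators gain at most a constant factor. We then realize it by regular graphs.

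### 4.2 A Gaussian model of dimension $O(\log n)$

Let $h$ be the least integer with $\alpha^h\le1/(4n)$. By Carathéodory's theorem, some probability measure on at most $h+1$ points of $[-\alpha,\alpha]$ has the same first $h$ moments as $\nu$. Its remaining moments differ from those of $\nu$ by at most $1/(2n)$.

Multiply its support points by $1-1/(2n^2)$, and call the result $\nu'$. This changes each moment of order less than $n$ by at most $1/(2n)$. So the entries of $\Sigma_{\nu'}-\Sigma_\nu$ are at most $1/n$ in modulus, and $\Sigma_{\nu'}+I\succeq\Sigma_\nu$.

Write $(\nu'+\delta_0)/2=\sum_{j=1}^ka_j^2\delta_{\lambda_j}$, and let $\Sigma_*=(\Sigma_{\nu'}+I)/2$ be its matrix. Then $\Sigma_*\succeq(V/2)\mathbf 1\mathbf 1^\top$, and so
$$k\le h+2,\qquad|\lambda_j|\le\alpha':=\alpha-\frac{\alpha}{2n^2},\qquad\mathbf 1^\top\Sigma_*^{-1}\mathbf 1\le\frac2V.\tag{13}$$

Let $(\xi_u)$ be the $\mathbb R^k$-valued chain whose coordinates are independent copies of (4), with parameters $\lambda_1,\dots,\lambda_k$. It is reversible for the standard Gaussian measure $\gamma$. Its transition density $K^\circ$ with respect to $\gamma$ is symmetric and satisfies
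$$K^\circ(x,x')\le(1-\alpha^2)^{-k/2}e^{|x'|^2/2}.\tag{14}$$
The Hermite polynomials diagonalize $K^\circ$, with eigenvalues that are products of powers of the $\lambda_j$. So its norm on mean-zero functions is at most $\alpha'$.

Put $t=\sqrt V/4$ and $f(x)=\mathbf 1\{\langle a,x\rangle+t>0\}$. Since $|a|=1$ and $t\le1/4$,
$$\gamma(f)\ge\tfrac12+0.09\sqrt V.\tag{15}$$
The vectors $(f(\xi_u))_u$ and $(1-f(\xi_u))_u$ are distributed as the sign patterns of $N(t\mathbf 1,\Sigma_*)$ and $N(-t\mathbf 1,\Sigma_*)$. By (13), their total variation distance is at most
$$\frac{2t\,(\mathbf 1^\top\Sigma_*^{-1}\mathbf 1)^{1/2}}{\sqrt{2\pi}}\le\frac1{2\sqrt\pi}<0.3 .$$

**Making the kernel bounded.** Let $\mathcal B$ be the centered ball with $\gamma(\mathcal B^c)=1/(100n)$. Since $\int e^{|x|^2/4}d\gamma=2^{k/2}$, Markov's inequality gives $e^{|x|^2/2}\le2^k(100n)^2$ on $\mathcal B$.

Let $\Pi$ be the orthogonal projection of $L^2(\gamma)$ that leaves a function unchanged on $\mathcal B$ and replaces it on $\mathcal B^c$ by its average there. Let $K$ be the kernel of $\Pi K^\circ\Pi$. It is a symmetric Markov density, it equals $K^\circ$ on $\mathcal B\times\mathcal B$, and its norm on mean-zero functions is at most $\alpha'$.

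On $\mathcal B^c\times\mathcal B^c$ we have $K\le1/\gamma(\mathcal B^c)$. Elsewhere we use (14) and symmetry. This gives
$$0\le K\le\Lambda:=(1-\alpha^2)^{-k/2}\,2^k(100n)^2\le n^{C(\alpha)}.$$

The stationary $\mathcal T$-indexed chains for $K$ and $K^\circ$ have the same density on $\mathcal B^{\mathcal T}$, and each gives this set probability at least $0.99$. Let $\mathsf Q$ and $\bar{\mathsf Q}$ be the laws of $(f(\xi_u))_u$ and $(1-f(\xi_u))_u$ under $K$. Then
$$d_{\rm TV}(\mathsf Q,\bar{\mathsf Q})\le0.32.\tag{16}$$

### 4.3 Realization by regular graphs

Put $\delta=\alpha/(1000n^2)$, so that $\alpha'+5\delta\le\alpha$.

**Lemma 5.** There is an absolute constant $C_0$ with the following property. For every $M\ge(\Lambda/\delta)^{C_0}$, there are an integer $D$ and a random pair $(G,y)$, where $G$ is a simple $D$-regular graph on $[M]$ and $y$ is binary, such that:

1. $(G,y)\in\mathcal N(\alpha)$ always;
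2. $|M^{-1}\sum_iy(i)-\gamma(f)|\le\delta$ always;
3. the law of $(X_u,Y_u)_{u\in\mathcal T}$, averaged over $(G,y)$, is within total variation $0.01$ of $\mathsf U\otimes\mathsf Q$, where $\mathsf U$ is uniform on injections $\mathcal T\to[M]$.

*Proof.* Every requirement below that $M$ be large holds once $M$ exceeds a fixed power of $\Lambda/\delta$. Note that $n\le1/\delta$.

Draw $x_1,\dots,x_M$ independently from $\gamma$, and set $y(i)=f(x_i)$. Put $p=1/(100\Lambda)$. Form a graph $G_0$ by joining each pair $i\ne j$ independently with probability $pK(x_i,x_j)$. Let $\mathbf A$ be its adjacency matrix.

*Step 1: a good event.* Let $\Omega$ be the event that property 2 holds, that all degrees of $G_0$ lie in $[(1-\delta)pM,(1+\delta)pM]$, and that
$$|v^\top\mathbf Av|\le(\alpha'+\delta)pM\quad\text{for all unit vectors }v\perp\mathbf 1.\tag{17}$$
We show that, with absolute constants $c$ and $C$,
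$$\mathbb P(\Omega^c)\le CM^2e^{-cM(\delta/\Lambda)^4}\le\delta p^n.\tag{18}$$
The second inequality holds for large $M$. Each degree is Binomial$(M-1,p)$, so Hoeffding's inequality handles the degrees and property 2.

For (17), put $K_0=K-1$. Then $|K_0|\le\Lambda$, and $K_0$ has operator norm at most $\alpha'$ on $L^2(\gamma)$. Write
$$\mathbf A=p(\mathbf 1\mathbf 1^\top-I)+pM\,\mathbf B+\mathbf E,\qquad\mathbf B_{ij}=M^{-1}K_0(x_i,x_j)\mathbf 1\{i\ne j\}.$$

Given the $x_i$, the entries of $\mathbf E$ above the diagonal are independent centered Bernoulli variables. Hoeffding's inequality gives $\mathbb P(|v^\top\mathbf Ev|>s)\le2e^{-s^2}$ for each unit vector $v$. A $1/4$-net of size $9^M$ then gives $\|\mathbf E\|\le4\sqrt M$, except with probability $2e^{-M}$.

To bound $\mathbf B$, put $g_i=K_0(x_i,\cdot)$, $\Gamma_{ij}=M^{-1}\langle g_i,g_j\rangle_\gamma$ and $\tau=\delta^2/16$. The matrix $\Gamma$ has the same norm as the operator $M^{-1}\sum_ig_i\otimes g_i$. This operator is an average of independent operators, each with Hilbert–Schmidt norm at most $\Lambda^2$ and with mean the operator $K_0^2$.

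Its Hilbert–Schmidt distance from $K_0^2$ has expectation at most $\Lambda^2/\sqrt M$. That distance changes by at most $2\Lambda^2/M$ when one $x_i$ changes. By McDiarmid's inequality,
$$\|\Gamma\|\le\alpha'^2+\Lambda^2/\sqrt M+\tau,$$
except with probability $e^{-M\tau^2/(2\Lambda^4)}$.

Next,
$$M(\mathbf B^2)_{ij}=\frac1M\sum_{l\ne i,j}K_0(x_i,x_l)K_0(x_l,x_j).$$
Given $x_i$ and $x_j$, the summands are independent, are bounded by $\Lambda^2$, and have mean $\langle g_i,g_j\rangle_\gamma$. By Hoeffding's inequality, all entries of $M(\mathbf B^2-\Gamma)$ are at most $\tau+2\Lambda^2/M$ in modulus, except with probability $2M^2e^{-M\tau^2/(2\Lambda^4)}$.

On these events,
$$\|\mathbf B\|^2\le\alpha'^2+2\tau+3\Lambda^2/\sqrt M\le(\alpha'+\delta/2)^2 .$$
Since $p+4\sqrt M\le\delta pM/2$ for large $M$, (17) follows. This proves (18).

*Step 2: making the graph regular.* Fix an even integer $D\in[(1+2\delta)pM,(1+3\delta)pM]$. Then $D+1\le M/50$. Put $s=\delta pM$. On $\Omega$, each deficit $D-\deg_{G_0}(i)$ lies in $[s,4s]$.

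Among simple graphs $G_1$ that are edge-disjoint from $G_0$ and for which $G=G_0\cup G_1$ has maximum degree at most $D$, choose one with the most edges. We show by a switching argument that $G$ is $D$-regular.

The vertices of degree below $D$ are pairwise adjacent in $G$, since otherwise an edge could be added. So there are at most $D+1$ of them, and $G_1$ has at least $(M-D-1)s/2\ge0.49Ms$ edges.

Suppose $G$ is not $D$-regular. The total remaining deficit is even. So there are deficient vertices $i,j$ that are either distinct, or equal with deficit at least two. Their closed neighborhoods in $G$ contain at most $M/25$ vertices in total, and these meet at most $0.16Ms$ edges of $G_1$. Hence some edge $\{i',j'\}$ of $G_1$ avoids both neighborhoods. Replacing it by $\{i,i'\}$ and $\{j,j'\}$ contradicts maximality.

So $G$ is $D$-regular. The adjacency matrix of $G_1$ has norm at most $4s$. By (17), the walk on $G$ has norm at most $(\alpha'+5\delta)pM/D\le\alpha$ on $\mathbf 1^\perp$. In particular $G$ is connected.

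Let $(G,y)$ have its conditional law given $\Omega$. Properties 1 and 2 hold.

*Step 3: the law of the sample.* Fix an injection $\varphi:\mathcal T\to[M]$ and a pattern $\sigma\in\{0,1\}^{\mathcal T}$. Consider the event that $\varphi$ maps every tree edge to an edge of $G_0$ and that $y\circ\varphi=\sigma$. Before conditioning, its probability is exactly $p^{n-1}\mathsf Q(\sigma)$. Since $G\supset G_0$,
$$\mathbb P(X=\varphi,Y=\sigma\mid\Omega)\ge\frac{p^{n-1}\mathsf Q(\sigma)-\mathbb P(\Omega^c,\ y\circ\varphi=\sigma)}{MD^{n-1}}.$$
The first term on the right equals $c_*\,\mathsf U(\varphi)\mathsf Q(\sigma)$, where
$$1\ge c_*=\frac{M(M-1)\cdots(M-n+1)}{M^n}\Big(\frac{pM}D\Big)^{n-1}\ge1-\frac{n^2}M-3\delta n.$$
Summed over $\varphi$ and $\sigma$, the subtracted terms total at most $p^{1-n}\,\mathbb P(\Omega^c)\le\delta$, by (18). So the total variation distance is at most $n^2/M+3\delta n+\delta\le0.01$. ∎

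### 4.4 Conclusion

Consider the two priors $(G,y)$ and $(G,1-y)$ from Lemma 5. Both are supported on $\mathcal N(\alpha)$, and all observed degrees equal $D$ under both.

Since $V\ge1/n$, we have $\delta\le0.01\sqrt V$. By (15), $\theta\ge\frac12+0.08\sqrt V$ under the first prior, and $\theta\le\frac12-0.08\sqrt V$ under the second.

By (16) and Lemma 5, the two laws of the data are within total variation $0.34$. So for any estimator, the test $\mathbf 1\{\hat\theta>1/2\}$ has average error probability at least $0.33$. Each error forces $|\hat\theta-\theta|\ge0.08\sqrt V$. The maximal risk is therefore at least
$$0.33\cdot0.08^2\,V\ge V/500 .$$
Finally, $(\Lambda/\delta)^{C_0}\le n^{C(\alpha)}$ after enlarging $C(\alpha)$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

We fit the roots of the filter to the data, as in Prony's method and Shanks's extrapolation.

Use the lineage averages of Section 2 with $N=2k$, and write $\Psi=\Psi(\mathcal T,\beta)$. If $|U|<n/2$, then more than half the vertices are within distance $4k$ of one another. In that case $\Psi\ge\beta^{4k}/4$, and the linear estimator $Y_o$ suffices. So assume $|U|\ge n/2$.

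**The lineage averages are nearly a sum of exponentials.** Decompose
$$y=\theta+g+\sum_{l=1}^kf_l .$$
Here $g$ has spectral measure supported in $[-\beta,\beta]$, and $Pf_l=\lambda_lf_l$ with $\lambda_l\in[-1,\alpha]$. Some $f_l$ may vanish. All these functions have $L^2(\pi)$ norm at most $1$.

Put $\epsilon=2\beta^{-2k}\sqrt\Psi$. For $i\le2k$ we have $d(u^{(i)},v^{(i)})\ge d(u,v)-4k$, so
$$|U|^{-2}\sum_{u,v\in U}\beta^{d(u^{(i)},v^{(i)})}\le\epsilon^2.\tag{19}$$
By (2), this gives $\|S_i(g)\|_{L^2}\le\epsilon$. For $i<2k$,
$$S_i(f_l)-\lambda_lS_{i+1}(f_l)=\frac1{|U|}\sum_{v\ne o}Z_i(v)\big(f_l(X_v)-\lambda_lf_l(X_{v^{(1)}})\big).$$
The bracketed terms are martingale differences in breadth-first order, with variance at most $1$. Keeping only the pairs with $u^{(i)}=v^{(i)}$ in (19) shows that this sum also has $L^2$ norm at most $\epsilon$.

Put $s_j=S_{2k-j}(y)$. Iterating the last bound gives, for $0\le j\le2k$,
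$$s_j=\theta+\sum_{l=1}^kS_{2k}(f_l)\,\lambda_l^{\,j}+e_j,\qquad\|e_j\|_{L^2}\le(2k^2+1)\epsilon.\tag{20}$$
Let $e_*=\max_j|e_j|$. Then $\mathbb Ee_*^2\le C(k,\beta)\Psi$.

**The estimator.** For a polynomial $p=\sum_jc_jz^j$ of degree at most $2k$, write $[p]=\sum_jc_js_j$. For $\eta\in[-1,\alpha]^k$, let $p_\eta(z)=\prod_l(z-\eta_l)$. The absolute values of its coefficients sum to at most $2^k$, and $p_\eta(1)\ge(1-\alpha)^k$.

Let $(\hat\theta,\hat\eta)$ be the lexicographically first minimizer, over $[0,1]\times[-1,\alpha]^k$, of
$$\Delta(t,\eta)=\max_{0\le j\le k}\big|[z^jp_\eta]-t\,p_\eta(1)\big|.$$
With $\lambda=(\lambda_1,\dots,\lambda_k)$, (20) gives $\Delta(\hat\theta,\hat\eta)\le\Delta(\theta,\lambda)\le2^ke_*$.

Put $p=p_\lambda p_{\hat\eta}$. Expanding $p_\lambda$ in monomials gives $|[p]-\hat\theta\,p(1)|\le4^ke_*$. Since $p$ vanishes at every $\lambda_l$, (20) gives $|[p]-\theta\,p(1)|\le4^ke_*$. Hence
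$$|\hat\theta-\theta|\le2\cdot4^k(1-\alpha)^{-2k}e_*,$$
which proves the risk bound.

**GLS.** The linear estimator $[p_\lambda]/p_\lambda(1)$ has weights summing to one. By (20), its error is at most $2^k(1-\alpha)^{-k}e_*$. The variance of GLS is no larger than that of this estimator.

**The size of $\Psi$.** Now define $Z_i$ with $U=\mathcal T$. By (5), $n\sqrt\Psi\le\sum_i\beta^i\|Z_i\|$.

With at most $m$ children per vertex, $\|Z_i\|^2\le nm^i$. On a Galton–Watson tree $\mathcal T_N$, (9) gives
$$\|Z_i\|^2\le B_*m^{2i}\sum_{j\le N-i}m^j=O(nm^i).$$
In both cases $\Psi=O(1/n)$ when $\beta\sqrt m<1$.

For a fixed network, take $k=M$, $\beta=(2m)^{-1/2}$, and any $\alpha\in(0,1)$ at least as large as its second largest eigenvalue. ∎

## 6. Complements and scope

The bound $\alpha$ need not be known, at the price of one logarithm.

**Corollary 6.** For every tree and every $\epsilon\in(0,1)$, there is an estimator not depending on $\alpha$ with the following property. For every $\alpha$ and every network in $\mathcal N(\alpha)$, with probability at least $1-\epsilon$,
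$$(\hat\theta-\theta)^2\le\frac{2(1+\log_2n)}{\epsilon}\,V(\mathcal T,\alpha).$$

*Proof.* We use Lepski's method. Formula (1) defines a continuous nondecreasing function of $\alpha\in[0,1]$, equal to $1/n$ at $0$. Put $J_0=\lfloor\log_2n\rfloor$. For $0\le j\le J_0$, let $\alpha_j$ be the largest value with $V(\mathcal T,\alpha_j)\le2^{-j}$.

Let $I_j$ be the closed interval of length $(2^{-j}(J_0+1)/\epsilon)^{1/2}$ centered at the optimal linear estimator for $\alpha_j$. Output the midpoint of the last nonempty intersection $I_0\cap\dots\cap I_j$.

Let $j_*\le J_0$ be the largest index with $V(\mathcal T,\alpha)\le2^{-j_*}$. Then $2^{-j_*}\le2V(\mathcal T,\alpha)$. By (3) and Chebyshev's inequality, $\theta\in I_0\cap\dots\cap I_{j_*}$ with probability at least $1-\epsilon$. On that event, both $\theta$ and $\hat\theta$ lie in $I_{j_*}$. ∎

**Other seeds.** If the seed has density at most $L$ with respect to $\pi$, all upper bounds on mean squared error hold with an extra factor $L$.

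**Unequal degrees.** The population mean is $\pi(y/\deg)/\pi(1/\deg)$. The weights in Theorems 1 and 2 do not depend on the trait. Apply them to the numerator and the denominator, and clip the ratio to $[0,1]$. The resulting error is at most twice the sum of the two errors divided by $\pi(1/\deg)$. So when the ratio of largest to smallest degree is bounded, the same rates hold for the population mean. The lower bound applies unchanged, since its graphs are regular.

**Scope.** All results concern the Markov model, which samples with replacement. The lower bound for general estimators uses populations of polynomial size with large degrees, and it assumes that no further covariates are observed. The constant $1/500$ is not optimized.
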